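\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\AJ}{{\mathcal A}}
\newcommand{\XX}{\overline{X}}
\newcommand{\fx}{[\overline{F}_{\!X}]}
\newcommand{\mass}{{\mathbf M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\stsys}{stsys}
\DeclareMathOperator{\confsys}{confsys}
\DeclareMathOperator{\pisys}{sys\pi}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\trace}{trace}
\numberwithin{equation}{section}

\begin{document}

\title[The range of optimal Loewner-type inequalities]{The range of validity of optimal Loewner-type inequalities}
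\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed oriented $n$-manifold with first Betti number $b$. For $b\le n$, inequalities of Gromov and of Ivanov and Katz bound the stable 1-systole of $X$ in terms of the volume, the degree of the Abel-Jacobi map, and the Hermite constant. We study how far the role of this constant extends. Gromov's inequality persists for $b=n+1$. In dimension three this is the exact range: the inequality fails for every $b\ge5$. In high dimensions it fails by an exponential factor once $b\ge2n$, and for each $n\ge3$ the best constant grows like $b^{n-1}$, up to logarithms. The counterexamples come from number fields. For $b<n$, we show that the Hermite constant gives the best inequality on every individual manifold with nonzero fiber class, and that an extremal metric exists exactly when the manifold fibers smoothly over its Jacobi torus.
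\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, questions, and main results}

Throughout, $X$ is a closed connected oriented smooth manifold of dimension $n$, with $b=b_1(X)\ge1$. We write $\AJ_X\colon X\to\T^b$ for its Abel-Jacobi map, and $\gamma_b$ for the Hermite constant. Thus $\gamma_b^{b/2}$ is the largest value of $\lambda_1(L)^b/\vol(\R^b/L)$ over Euclidean lattices $L$ of rank $b$, where $\lambda_1$ is the least norm of a nonzero vector. Lattices attaining this value are called critical.

Loewner's inequality for the 2-torus has the following generalization. It is due to M.~Gromov \cite{Gr2} for $b=n$, and to S.~Ivanov and M.~Katz \cite{IK} for $b<n$. Both proofs rest on a construction of D.~Burago and Ivanov \cite{BI94,BI95}.

\begin{theorem}[Gromov, Ivanov--Katz]\label{known}
If $b\le n$, then every metric $g$ on $X$ satisfies
\begin{equation}\label{ik}
\deg(\AJ_X)\,\stsys_1(g)^b\le\gamma_b^{b/2}\vol_n(g).
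\end{equation}
\end{theorem}

V.~Bangert, C.~Croke, Ivanov and Katz \cite{BCIK} strengthened \eqref{ik} by means of conformal norms. They also showed that a metric attaining equality is a Riemannian submersion over a critical flat torus. Three questions remain.
\begin{enumerate}
\item Does the Hermite constant still govern the situation when $b>n$?
\item Can the constant in \eqref{ik} be lowered on a particular manifold?
\item Which manifolds carry a metric attaining equality?
\end{enumerate}

When $b\ge n$, the degree has a natural meaning as the greatest common divisor of the $n$-fold cup products of integral 1-dimensional classes. For all $n$ and $b$ we set
\[
\rho(X,g)=\frac{\deg(\AJ_X)\,\stsys_1(g)^{\min(n,b)}}{\vol_n(g)}.
\]
Let $\Gamma(n,b)$ be the supremum of $\rho(X,g)$ over all $(X,g)$ of dimension $n$ and first Betti number $b$. Gromov's theorem says that $\Gamma(n,n)=\gamma_n^{n/2}$. The following results concern the first question.

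\begin{theorem}\label{plusone}
Let $n\ge3$ and $b=n+1$. Then every metric $g$ on $X$ satisfies
\begin{equation}\label{conf}
\deg(\AJ_X)\,\confsys_1(g)^n\le\gamma_n^{n/2}.
\end{equation}
Moreover, $\Gamma(n,n+1)=\gamma_n^{n/2}$.
\end{theorem}

In dimension three one cannot go further.

\begin{theorem}\label{three}
We have $\Gamma(3,3)=\Gamma(3,4)=\sqrt2$, whereas $\Gamma(3,b)>1.43$ for every $b\ge5$.
\end{theorem}

\begin{theorem}\label{large}
\textup{(1)} If $n$ is sufficiently large and $b\ge2n$, then
\[
\Gamma(n,b)\ge2^{0.009\,n}\,\gamma_n^{n/2}.
\]
\textup{(2)} For each $n\ge3$ there are constants $c_n,C_n>0$ such that, for all $b\ge n$,
\[
c_n\,b^{n-1}\le\Gamma(n,b)\le C_n\,(b\log b)^{n-1}.
\]
\end{theorem}

By contrast, if the cup product is nonzero and the factor $\deg(\AJ_X)$ is omitted, then $\stsys_1(g)^n/\vol_n(g)$ is bounded independently of $b$ \cite{Gr1}. We do not know whether the best bound for that ratio is $\gamma_n^{n/2}$ when $b\ge n+2$. Our examples have large degree and do not decide this stronger problem.

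The second and third questions are answered completely for $b<n$ in Section~\ref{sthm}. The constant can never be lowered, and it is attained if and only if $X$ fibers over its Jacobi torus.

Section~\ref{sdeg} recalls the definitions. Sections~\ref{sjohn} to \ref{sfields} treat the case $b>n$. Sections~\ref{sconn} to \ref{slast} treat the case $b<n$, and can be read independently.

\section{The degree on either side of the case $b=n$}\label{sdeg}

Let $L=H_1(X,\Z)_\R$, a lattice in $V=H_1(X,\R)$, so that $\T^b=V/L$. A class in $H^1(X,\R)$ can be normed by the infimum of the $L^\infty$-norms, or of the $L^n$-norms, of its closed representatives. The dual norms on $V$ are the stable norm and the conformal norm. The corresponding values of $\lambda_1(L)$ are $\stsys_1(g)$ and $\confsys_1(g)$. H\"older's inequality gives
\begin{equation}\label{holder}
\stsys_1(g)\le\confsys_1(g)\vol_n(g)^{1/n}.
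\end{equation}

We bound systoles from below as follows. Suppose that a map homotopic to $\AJ_X$ is nonexpanding from $g$ to some norm on $V$. Pulling back constant 1-forms, we see that the stable norm dominates this norm.

\begin{definition}
Let $b\ge n$. Put $\xi_X=(\AJ_X)_*[X]\in H_n(\T^b,\Z)=\Lambda^nL$. Then $\deg(\AJ_X)$ is the largest integer dividing $\xi_X$, or zero if $\xi_X=0$.
\end{definition}

\begin{definition}[Gromov \cite{Gr1}]
Let $b<n$ and $k=n-b$. Let $\XX$ be the maximal free abelian cover of $X$. The fiber class $\fx\in H_k(\XX,\Z)$ is the class of a regular fiber of a lift $\XX\to V$ of $\AJ_X$. Then $\deg(\AJ_X)$ is the infimum of the $k$-volumes of the cycles representing $\fx$.
\end{definition}

In the second case the degree depends on the metric, and we write $\deg(\AJ_X,g)$ when necessary. We estimate it by working with integral currents and their mass $\mass$. The deformation theorem \cite[4.2.9]{Fe} has the following consequence, noted in \cite[Section~2]{BCIK}.

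\begin{lemma}\label{small}
For each metric on $X$ there is $\eps_0>0$ such that every integral $k$-cycle in $\XX$ of mass less than $\eps_0$ is null-homologous.
\end{lemma}

\section{The theorems in the case $n>b$}\label{sthm}

\begin{theorem}\label{best}
Assume $n>b$ and $\fx\ne0$. Then
\[
\sup_g\rho(X,g)=\gamma_b^{b/2}.
\]
\end{theorem}

\begin{theorem}\label{fibers}
Assume $n>b$. Some smooth metric on $X$ attains equality in \eqref{ik} if and only if $\AJ_X$ is homotopic to the projection of a smooth fiber bundle.
\end{theorem}

For metrics of unit volume, the $L^p$-systoles of \cite{BCIK} dominate the stable systole. Hence Theorem~\ref{best} also shows that the inequalities of \cite[Proposition~3.5]{BCIK} are optimal on every manifold with $\fx\neq0$. The proof gives a similar statement for the homotopy systole $\pisys_1$.

\begin{corollary}\label{circle}
If $n=b+1$ and $\fx\ne0$, then the constant in the Ivanov--Katz inequality
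\[
\stsys_1(g)^b\pisys_1(g)\le\gamma_b^{b/2}\vol_n(g)
\]
is the best possible on $X$.
\end{corollary}

For $b=1$, inequality \eqref{ik} goes back to J.~Hebda \cite{He}. Riemannian submersions with minimal fibers appear as the extremal metrics of a related inequality in \cite{BK2}. Minimality alone does not suffice for equality in \eqref{ik}, since the fibers must also minimize volume in $\XX$. The main step toward Theorem~\ref{fibers} is Proposition~\ref{shrink}, which shows that they do so once they are scaled down.

Concentrating the volume of a manifold over a few cells is a technique of I.~Babenko \cite{Ba}. M.~Brunnbauer \cite{Br} used it to prove the homological invariance of stable systolic constants. We use it in Sections~\ref{sreal} and \ref{sbest}. The gap between real and integral cycles in flat tori, which underlies our counterexamples, was studied by H.~B.~Lawson \cite{La}. In a different direction, Loewner's inequality for the homotopy systole was recently extended to all orientable surfaces of positive genus by Q.~Li \cite{Li}, using the work of O.~Chodosh and N.~Vikman \cite{CV}.

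\section{The Burago--Ivanov construction on a sublattice}\label{sjohn}

We use the following form of John's theorem; see \cite{BI94} or \cite[Lemma~4.2]{BCIK}.

\begin{lemma}\label{john}
Let $(W,\|\;\|)$ be a normed space of dimension $n$. There are a Euclidean norm $|\;|\ge\|\;\|$, linear functions $\ell_i$ of dual norm $\|\ell_i\|^*=1$, and numbers $\mu_i>0$, such that
\[
|\;|^2=\sum_i\mu_i\ell_i^2,\qquad\sum_i\mu_i=n.
\]
\end{lemma}

\begin{proposition}\label{decomp}
If $b\ge n\ge2$ and $\xi_X$ is decomposable, then \eqref{conf} holds.
\end{proposition}

\begin{proof}
We may assume $\xi_X\ne0$. Write $\xi_X=D\,v_1\wedge\dots\wedge v_n$, where the $v_i$ form a basis of a primitive sublattice $M\subset L$ and $D=\deg(\AJ_X)$. Apply Lemma~\ref{john} to $W=M\otimes\R$, with the restriction of the conformal norm. By the Hahn--Banach theorem, there are closed 1-forms $\omega_i$ with $\int_X|\omega_i|^n\le1+\eps$ whose classes restrict to $\ell_i$ on $W$.

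Let $e_1,\dots,e_n$ be an orthonormal basis of $(W,|\;|)$, and put
\[
\beta_j=\sum_i\mu_i\ell_i(e_j)\,\omega_i.
\]
The class of $\beta_j$ restricts to $\langle e_j,\cdot\rangle$ on $W$. Therefore
\[
\Bigl|\int_X\beta_1\wedge\dots\wedge\beta_n\Bigr|=D\vol(W/M).
\]
The $n$ vectors $(\mu_i^{1/2}\ell_i(e_j))_i$ are orthonormal. So Bessel's inequality gives $\sum_j|\beta_j|^2\le\sum_i\mu_i|\omega_i|^2$ pointwise. The inequalities of Hadamard, of the means, and of Jensen now yield
\[
|\beta_1\wedge\dots\wedge\beta_n|\le\Bigl(\sum_i\frac{\mu_i}n|\omega_i|^2\Bigr)^{n/2}\le\sum_i\frac{\mu_i}n|\omega_i|^n.
\]
Integrating and letting $\eps\to0$, we obtain $D\vol(W/M)\le1$. Finally,
\[
\confsys_1(g)^n\le\lambda_1(M,|\;|)^n\le\gamma_n^{n/2}\vol(W/M).\qedhere
\]
\end{proof}

\section{From normed lattices to manifolds}\label{sreal}

\begin{definition}
Let $V$ be a normed space. We say that $\xi\in\Lambda^nV$ has \emph{weight at most $w$} if $\xi=\eta_1+\dots+\eta_d$, where each $\eta_i$ is decomposable, the norm is Euclidean on the $n$-plane spanned by $\eta_i$, and the Euclidean volumes of the $\eta_i$ add up to at most $w$.
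\end{definition}

The planes in this definition need not be rational with respect to any lattice. This freedom is the source of our examples.

\begin{proposition}\label{realize}
Let $n\ge3$, and let $L$ be a lattice of rank $b_0$ in a normed space $(V,\|\;\|)$. If some nonzero $\xi\in\Lambda^nL$ has weight at most $w$, then
\[
\Gamma(n,b)\ge\lambda_1(L)^n/w\qquad\text{for all }b\ge b_0.
\]
\end{proposition}

\begin{proof}
Taking the $\ell^1$-sum with lines generated by long lattice vectors, we may assume $b=b_0$. Fix $\eps>0$ and a Euclidean norm $|\;|_E\ge\|\;\|$ on $V$.

\emph{Step 1: flat tori.} Approximate each $\eta_i$ by a decomposable $n$-vector that is rational with respect to $L$. Its plane carries a Euclidean norm that dominates $\|\;\|$ and is close to the norm on the plane of $\eta_i$. The total error is a small rational $n$-vector. Expand it in a fixed basis of $\Lambda^nL$ consisting of decomposable elements, and measure these with $|\;|_E$. After clearing denominators, we obtain an integer $N\ge1$, oriented flat $n$-tori $(T_j,g_j)$, and nonexpanding linear maps $\iota_j\colon T_j\to(V/L,\|\;\|)$ such that
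\[
\sum_j(\iota_j)_*[T_j]=N\xi,\qquad\sum_j\vol_n(g_j)\le N(w+\eps).
\]

\emph{Step 2: the manifold.} Let $\psi\colon\R/\Z\to\R/\Z$ be a smooth monotone map of degree one that vanishes outside $[\frac13,\frac23]$. Identify $T_j$ with $\R^n/\Z^n$ and put $\Psi=(\psi,\dots,\psi)$. Let $Q_j\subset Q_j'$ be the cubes $[\frac13,\frac23]^n\subset[\frac14,\frac34]^n$ in $T_j$. The map $\iota_j\circ\Psi$ is homotopic to $\iota_j$, has rank less than $n$ outside $Q_j$, and vanishes near the origin.

Form the connected sum of the $T_j$ near their origins. Add $b$ summands $S^1\times S^{n-1}$, mapped through their circle factors to loops generating $L$. This gives a manifold $X$ and a smooth map $f\colon X\to V/L$ with the following properties:
\begin{enumerate}
\item[(a)] $f_*[X]=N\xi$, and $f_*\colon H_1(X,\Z)\to L$ is onto;
\item[(b)] $f=\iota_j\circ\Psi$ on $Q_j'$, and $f$ has rank less than $n$ outside $\bigcup Q_j$.
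\end{enumerate}

Suppose $b_1(X)>b$. Choose an embedded loop $c$, disjoint from the $Q_j'$, whose homology class has infinite order and lies in $\ker f_*$. Precompose $f$ with a map, supported in a thin tube around $c$, that collapses a thinner tube onto $c$. Perform surgery on $c$, and extend $f$ over $D^2\times S^{n-2}$ by a null-homotopy of $f|_c$ that depends only on the factor $D^2$.

The extension has rank at most $2<n$, so (b) is preserved. The map extends over the trace of the surgery, and loops can be moved off $c$, so (a) is preserved. The surgery lowers $b_1$ by one. This is clear for $n\ge4$. For $n=3$ it holds because $c$ has infinite order, so that its meridian is rationally null-homologous in the complement of $c$.

After finitely many surgeries we have $b_1(X)=b$. Then $f$ identifies $H_1(X,\Z)_\R$ with $L$, it is homotopic to $\AJ_X$, and $\deg(\AJ_X)\ge N$.

\emph{Step 3: the metric.} Choose cutoff functions $0\le\chi_j\le1$, supported in $Q_j'$ and equal to $1$ on $Q_j$. Put
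\[
h=\sum_j\chi_j\Psi^*g_j+\Bigl(1-\sum_j\chi_j\Bigr)f^*|\;|_E^2.
\]
This semidefinite form dominates $f^*\|\;\|^2$ and is degenerate outside $\bigcup Q_j$. Its total volume is $\sum_j\vol_n(g_j)$. Add to $h$ a small multiple of any Riemannian metric. The resulting metric $g$ has $\stsys_1(g)\ge\lambda_1(L)$ and $\vol_n(g)\le N(w+2\eps)$. Hence $\rho(X,g)\ge\lambda_1(L)^n/(w+2\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plusone}]
Every $n$-vector in a space of dimension $n+1$ is decomposable, so \eqref{conf} follows from Proposition~\ref{decomp}. By \eqref{holder}, we get $\Gamma(n,n+1)\le\gamma_n^{n/2}$. For the reverse inequality, apply Proposition~\ref{realize} to a critical lattice $L$ of rank $n$ and a generator of $\Lambda^nL$.
\end{proof}

\section{A cyclotomic lattice and the proof of Theorem~\ref{three}}

Since $\gamma_3^{3/2}=\sqrt2$, the values of $\Gamma(3,3)$ and $\Gamma(3,4)$ are given by Theorems~\ref{known} and \ref{plusone}. For $b\ge5$ we exhibit a suitable lattice of rank five.

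Let $\zeta=e^{2\pi i/5}$ and $\phi=(1+\sqrt5)/2$. Embed $\Z[\zeta]$ as a lattice in $\C^2$ by $z\mapsto(z_1,z_2)$, where $\zeta\mapsto(\zeta,\zeta^2)$. Let $\theta\colon\Z[\zeta]\to\Z/5$ be the ring homomorphism with $\theta(\zeta)=1$. Put $r=6/5$ and $t=12/5$. Equip $V=\R\times\C^2$ with the norm
\[
\|(s,z)\|^2=s^2+\bigl(r|z_1|+|z_2|\bigr)^2,
\]
and consider the lattice
\[
L=\Bigl\{(s,z)\;\Big|\;z\in\Z[\zeta],\ \ s/t\equiv\tfrac25\theta(z)\bmod\Z\Bigr\}.
\]

\begin{lemma}\label{min}
We have $\lambda_1(L)=t$.
\end{lemma}

\begin{proof}
Note that $t^2=5.76$ and that $(t,0)\in L$. Let $(s,z)\in L$ be nonzero. If $z=0$, then $|s|\ge t$. Otherwise $|z_1|^2|z_2|^2$ is the field norm of $z$, a positive integer. If it is at least $2$, then
\[
(r|z_1|+|z_2|)^2\ge4r\sqrt2>t^2.
\]

It remains to consider the units $z=\pm\zeta^j\phi^m$. For these, $r|z_1|+|z_2|=r\phi^m+\phi^{-m}$, which exceeds $t$ unless $m=0$ or $m=-1$.

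If $m=0$, then $\theta(z)=\pm1$ and $|s|\ge\frac25t$. Hence
\[
\|(s,z)\|^2\ge0.96^2+2.2^2=5.7616>t^2.
\]
If $m=-1$, then $\theta(z)=\pm2$, because $\phi^{-1}=\zeta+\zeta^4$. Hence $|s|\ge\frac15t$, and
\[
\|(s,z)\|^2\ge0.48^2+2.359^2>5.79>t^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{weight}
Some nonzero $\xi\in\Lambda^3L$ has weight at most $4.02\,t$.
\end{lemma}

\begin{proof}
Consider
\[
\xi_0=\zeta\wedge\zeta^2+\zeta\wedge\zeta^4+\zeta^3\wedge\zeta^4\in\Lambda^2\Z[\zeta].
\]
Using $1=-\zeta-\zeta^2-\zeta^3-\zeta^4$, one checks that $\xi_0$ is invariant under multiplication by $\zeta$. Decompose
\[
\Lambda^2_\R(\C^2)=\Lambda^2_\R\C\oplus\Lambda^2_\R\C\oplus(\C\otimes_\R\C).
\]
On the last summand $\zeta$ acts with eigenvalues $\zeta^{\pm1\pm2}\ne1$, so $\xi_0$ has no component there. Thus $\xi_0=c_1\sigma_1+c_2\sigma_2$, where $\sigma_i$ is the standard area bivector of the $i$-th factor $\C$, and
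\[
c_1=2\sin\tfrac{2\pi}5-\sin\tfrac\pi5<1.3144,\qquad
c_2=2\sin\tfrac\pi5+\sin\tfrac{2\pi}5<2.1267.
\]

Put $\xi=(t,0)\wedge\xi_0$. Lifting the powers of $\zeta$ to $L$ changes only their first coordinates, which does not affect this product. So $\xi\in\Lambda^3L$. The norm is Euclidean on each of the two subspaces $\R\times\C$. The two summands of $\xi$ have volumes $tr^2c_1$ and $tc_2$, and $r^2c_1+c_2<4.02$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Proposition~\ref{realize} and Lemmas~\ref{min} and \ref{weight} give, for all $b\ge5$,
\[
\Gamma(3,b)\ge\frac{t^3}{4.02\,t}=\frac{5.76}{4.02}>1.43.\qedhere
\]
\end{proof}

\section{Totally real fields and the proof of Theorem~\ref{large}}\label{sfields}

Let $\kappa_n$ be the volume of the unit ball in $\R^n$. The use of fields of small discriminant to build dense lattices is classical; see \cite{LT}. Here such a field also provides an integral $n$-vector of small weight.

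\begin{proposition}\label{field}
Let $K$ be a totally real number field of degree $d$ and discriminant $\delta^d$. If $n\ge3$ and $b\ge nd$, then
\[
\Gamma(n,b)\ge\frac1{e\sqrt n\,\kappa_n}\Bigl(\frac d{\sqrt\delta}\Bigr)^{n-1}.
\]
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the ring of integers of $K$, and $\mathfrak d$ its different. The real embeddings $\sigma$ of $K$ realize $L=\mathcal O^n$ as a lattice of covolume $\delta^{nd/2}$ in $V=\bigoplus_\sigma\R^n$. For $A=(A_\sigma)\in SL_n(\R)^d$, put
\[
\|v\|_A=\sum_\sigma|A_\sigma v_\sigma|.
\]
The ball of radius $\lambda$ in this norm has volume $(n!\,\kappa_n)^d\lambda^{nd}/(nd)!$.

We use the mean value theorem of Siegel and Weil \cite{We}. It states that the number of nonzero points of $AL$ in a Borel set, averaged over $SL_n(\R)^d/SL_n(\mathcal O)$, is the volume of the set divided by the covolume of $L$. So a ball of volume less than this covolume contains no nonzero lattice point, for some $A$. Since $(nd)!\ge(nd/e)^{nd}$ and $n!\le e\sqrt n\,(n/e)^n$, we get
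\begin{equation}\label{mh}
\sup_A\lambda_1(L,\|\;\|_A)^n\ge\frac{\delta^{n/2}\bigl((nd)!\bigr)^{1/d}}{n!\,\kappa_n}\ge\frac{\delta^{n/2}d^n}{e\sqrt n\,\kappa_n}.
\end{equation}

The ideal $\mathfrak d^{n-1}$ is a lattice of covolume $\delta^{d(n-1/2)}$ in $\R^d$. By Minkowski's theorem it contains an element $a\ne0$ with $|\sigma(a)|\le\delta^{n-1/2}$ for all $\sigma$. Let $\eta_\sigma$ be the standard unit $n$-vector of the summand indexed by $\sigma$, and put
\[
\xi=\sum_\sigma\sigma(a)\,\eta_\sigma.
\]
The dual lattice of $L$ is $(\mathfrak d^{-1})^n$. For $y_1,\dots,y_n$ in the dual lattice,
\[
\xi(y_1,\dots,y_n)=\mathrm{Tr}_{K/\Q}\bigl(a\det(y_1,\dots,y_n)\bigr).
\]
This is an integer, since $a\det(y_1,\dots,y_n)\in\mathfrak d^{-1}$. Hence $\xi\in\Lambda^nL$. For every $A$, the weight of $\xi$ is at most $d\,\delta^{n-1/2}$. Now combine \eqref{mh} with Proposition~\ref{realize}.
\end{proof}

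\begin{proof}[Proof of Theorem~\ref{large}]
For part (1), take $K=\Q(\sqrt5)$. Then $d/\sqrt\delta=2\cdot5^{-1/4}>2^{0.4195}$. On the other hand, Kabatiansky and Levenshtein \cite{KL} proved that sphere packings in $\R^n$ have density at most $2^{-0.59n}$ for large $n$. This gives $\gamma_n^{n/2}\le2^{0.41n}/\kappa_n$, and (1) follows from Proposition~\ref{field}.

There exist totally real fields with an infinite, unramified, totally real 2-class field tower \cite{GS,Ma}. Such a tower contains fields of all the degrees $2^jd_0$, with a common value of $\delta$. For $b\ge nd_0$, choose one with $b/(2n)<d\le b/n$. Proposition~\ref{field} gives the lower bound in (2). For the finitely many smaller $b$, Proposition~\ref{realize} gives $\Gamma(n,b)\ge\gamma_n^{n/2}$.

The upper bound is the standard argument of Gromov and of Bangert and Katz \cite{BK1}. Assume $\xi_X\ne0$. By Banaszczyk's transference theorem \cite{Bn}, the group $H^1(X,\Z)$ contains $b$ independent classes represented by forms of pointwise norm at most $B=Cb\log b/\stsys_1(g)$. Contracting $\xi_X$ with a suitable choice of $n-1$ of them gives a nonzero vector $v\in\deg(\AJ_X)L$. Pairing $v$ with any closed 1-form of norm at most $1$ shows that the stable norm of $v$ is at most $B^{n-1}\vol_n(g)$. Hence $\deg(\AJ_X)\stsys_1(g)\le B^{n-1}\vol_n(g)$, as required.
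\end{proof}

\section{Abel-Jacobi maps with a connected fiber}\label{sconn}

From now on $k=n-b\ge1$. Since $X$ is orientable, this forces $n\ge3$.

\begin{lemma}\label{conn}
If $\fx\ne0$, then $\AJ_X$ is homotopic to a smooth map $f$ having a regular value $y$ whose preimage $F$ is nonempty and connected.
\end{lemma}

\begin{proof}
For $b=1$, a primitive class in $H_{n-1}(X,\Z)$ is represented by a connected embedded hypersurface \cite{MP}, and the Pontryagin--Thom construction provides $f$.

Let $b\ge2$. Start with any smooth $f$ homotopic to $\AJ_X$ and any regular value $y$. The fiber $F$ is nonempty because $\fx\ne0$. Its complement is connected, and $\pi_1(X\setminus F)\to\pi_1(X)$ is onto. So the image $H$ of $\pi_1(X\setminus F)$ in $\pi_1(\T^b\setminus\{y\})$ surjects onto $L$.

We first arrange that $H$ is the whole group. This is automatic for $b\ge3$. For $b=2$, the whole group is generated by $H$ and finitely many conjugates of a small loop around $y$. Each conjugate can be added to $H$ by the following homotopy, supported in a small ball in $X\setminus F$. Make $f$ constant near the center of the ball. Drag this constant value, along the conjugating path, into a chart centered at $y$. On a still smaller ball, with coordinates $(x,z)\in\R^{n-1}\times\R$, insert the map $(|x|^2-1,z)$. No further preimages of $y$ are needed for the interpolation, because $\pi_{n-1}(S^1)=0$. The fiber acquires one spherical component, whose meridian represents the desired conjugate.

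We now join two components of $F$. Choose a chart $\R^b$ centered at $y$ over which $f$ is a trivial bundle. Since $H$ is the whole group, the two components are joined by an embedded arc $c\colon[-1,1]\to X$ with the following properties. It meets $F$ only at its ends. For $|t|\ge\frac12$ we have $f(c(t))=(t^2-1,0)$. The restriction of $f\circ c$ to $[-\frac12,\frac12]$ is a null-homotopic loop in $\T^b\setminus\{y\}$.

Choose coordinates $(t,x,z)\in\R\times\R^k\times\R^{b-1}$ near $c$ in which $f=(t^2-1,z)$ near the two end segments. The coordinate systems at the two ends can be matched along $c$, after reflecting one of the $x$-coordinates if necessary. By a homotopy that does not change $F$, we can arrange that $f=(t^2-1,z)$ on a whole neighborhood of $c$.

Replace the first component of $f$ by
\[
t^2-1+\chi(x)\chi'(t,z).
\]
Here $\chi\ge0$ is a radially decreasing bump function with small support, with $\chi(0)=2$, and with $1$ as a regular value. The cutoff $\chi'\ge0$ has small support and equals $1$ near $[-1,1]\times\{0\}$. The value $y$ remains regular. Near $c$ the new fiber is $\{z=0,\ t^2=1-\chi(x)\}$, so the two components have been replaced by their connected sum.

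Loops generating $H$ can be chosen disjoint from $c$, and all these changes made away from them. We can therefore repeat the operation until $F$ is connected.
\end{proof}

\section{Proof of Theorem~\ref{best} and Corollary~\ref{circle}}\label{sbest}

Let $f$ and $F$ be as in Lemma~\ref{conn}. Choose coordinates $y$ near the regular value so that $f$ is the projection $F\times B_3\to B_3$ over the ball $B_3=\{|y|\le3\}$. Fix a metric $h$ on $F$, of volume $v$, and a metric $g_0$ on $X$ equal to $h+|dy|^2$ on $F\times B_3$.

For small $\eps>0$, let $g_\eps$ be obtained from $g_0$ by replacing $h$ with $a(y)^2h$. Here $\eps\le a\le1$, with $a=\eps$ on $B_1$ and $a=1$ outside $B_2$. The next lemma uses a slicing argument of the kind employed in \cite{BaK}.

\begin{lemma}\label{degree}
As $\eps\to0$, we have $\deg(\AJ_X,g_\eps)\ge(1-o(1))\,\eps^kv$.
\end{lemma}

\begin{proof}
Let $Z$ be an integral cycle representing $\fx$, with $\mass(Z)\le\eps^kv$. The tube $F\times B_3$ lifts to disjoint copies in $\XX$. By the coarea inequality, there is $s\in(2,3)$ such that the slices $S_j$ of $Z$ by the lifts of $F\times\partial B_s$ satisfy $\sum_j\mass(S_j)\le\eps^kv$.

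If $k=1$ and $\eps$ is small, these slices vanish, and we put $P_j=0$. If $k\ge2$, the isoperimetric inequality \cite[4.4.2]{Fe} gives chains $P_j$ in the lifts of $F\times\partial B_s$ with $\partial P_j=S_j$ and $\mass(P_j)\le C\,\mass(S_j)^{k/(k-1)}$. In both cases $\sum_j\mass(P_j)=o(\eps^k)$.

Cutting $Z$ along the slices and capping with the $P_j$, we write $Z=Z_0+\sum_jZ_j$. The cycle $Z_j$ lies in the $j$-th tube and has mass at most $\mass(Z)+o(\eps^k)$. The cycle $Z_0$ lies in the region where $g_\eps=g_0$ and has mass $O(\eps^k)$. By Lemma~\ref{small} it is null-homologous.

Since $\fx\ne0$, some $Z_j$ is not null-homologous in its tube. As $F$ is connected, this $Z_j$ projects to a nonzero multiple of $[F]$. The projection of the tube to $(F,\eps^2h)$ is nonexpanding. Hence $\mass(Z_j)\ge\eps^kv$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{best}]
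The upper bound is Theorem~\ref{known}. Let $g_T$ be a flat metric on $\T^b$ whose lattice is critical with $\lambda_1=1$, so that $\vol_b(g_T)=\gamma_b^{-b/2}$.

In lattice coordinates, choose a small cube $I^b\subset B_1$. Let $\Psi=(\psi,\dots,\psi)\colon\T^b\to\T^b$, where $\psi$ is a smooth monotone circle map of degree one that is constant outside $I$. The map $u=\Psi\circ f$ is homotopic to $\AJ_X$, and it has rank less than $b$ outside $F\times I^b$. Put
\[
g_{\eps,R}=g_\eps+R^2u^*g_T.
\]
Then $\stsys_1(g_{\eps,R})\ge R$ and $\deg(\AJ_X,g_{\eps,R})\ge\deg(\AJ_X,g_\eps)$.

As $R\to\infty$, the quantity $R^{-b}\vol_n(g_{\eps,R})$ tends to $\int_X|\Lambda^bdu|$, computed with respect to $g_\eps$ and $g_T$. The integrand vanishes outside $F\times I^b$, so the integral equals $\eps^kv\,\vol_b(g_T)$. By Lemma~\ref{degree},
\[
\liminf_{\eps\to0}\,\liminf_{R\to\infty}\rho(X,g_{\eps,R})\ge\gamma_b^{b/2}.\qedhere
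\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{circle}]
Here $F$ is a circle. For small $\eps$, a loop of $g_\eps$-length less than $\eps v$ lies either in the region where $g_\eps=g_0$ or in $F\times B_3$. In the first case it is contractible because it is short. In the second case its projection to $(F,\eps^2h)$ is shorter than that circle, so it is again contractible. Thus $\pisys_1(g_{\eps,R})\ge\eps v$, and the preceding computation applies.
\end{proof}

\section{Submersions with small minimal fibers}\label{ssub}

We use the monotonicity formula, the constancy theorem, and Allard's compactness and regularity theorems for integral varifolds; see \cite{Si}.

We record one consequence of monotonicity. Suppose that the ambient manifold has bounded geometry and that a compactly supported integral varifold has mean curvature at most $1$. Then every unit ball centered on its support carries mass at least some $c>0$. Hence the support has finitely many components, and their diameters are bounded in terms of the mass.

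\begin{lemma}\label{exist}
Let $\XX$ carry a metric lifted from $X$. Suppose that it contains an integral $k$-cycle $Z_0$ of mass $\mu$ that is not null-homologous. Then it contains a nonzero stationary integral $k$-varifold with compact connected support and mass at most $\mu$.
\end{lemma}

\begin{proof}
Since $\XX$ is noncompact, we minimize with a confining weight. Fix a smooth proper function $r\ge0$ on $\XX$ with $|dr|\le1$. Let $0<\delta<1$, and let $R$ be a large regular value of $r$. Minimize $\int e^{\delta r}\,d\|Z\|$ among the integral cycles $Z$ homologous to $Z_0$ in the compact manifold $\{r\le R\}$.

A minimizer $Z$ has mean curvature at most $\delta$ in $\{r<R\}$. Its weighted mass is at most $\mu_\delta=\int e^{\delta r}d\|Z_0\|$. Its mass in $\{r\ge R-4\}$ is therefore at most $e^{-\delta(R-4)}\mu_\delta$. Take $R$ so large that this is less than both $c$ and the constant $\eps_0$ of Lemma~\ref{small}.

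By monotonicity, the support of $Z$ then misses $\{R-3\le r\le R-1\}$. The part of $Z$ beyond this shell is a null-homologous cycle. So the part inside the shell is nonzero, and it has mean curvature at most $\delta$ everywhere.

Take one component of the inner part, and move it by a deck transformation so that it meets a fixed compact set. Its diameter is bounded independently of $\delta$, and its mass lies between $c$ and $\mu_\delta$. As $\delta\to0$ we have $\mu_\delta\to\mu$, and a subsequence converges to a nonzero stationary integral varifold with compact support. Any component of the limit is as required.
\end{proof}

\begin{proposition}\label{shrink}
Let $f\colon(X,g)\to(\T^b,g_T)$ be a Riemannian submersion onto a flat torus, homotopic to $\AJ_X$, with minimal fibers of volume $v$. Let $g^\eps$ be obtained from $g$ by multiplying vertical lengths by $\eps$. Then, for all sufficiently small $\eps$,
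\[
\deg(\AJ_X,g^\eps)=\eps^kv.
\]
\end{proposition}

\begin{proof}
The fibers are connected, because $f$ is onto on fundamental groups. Moreover $\XX$ is diffeomorphic to $F\times\R^b$, where $F$ is a fiber, so $\fx\ne0$. We work with the metrics $\hat g_\eps=\eps^{-2}g^\eps$, in which the fibers have volume $v$.

Suppose the proposition is false. Lemma~\ref{exist} then gives $\eps_j\to0$ and nonzero stationary integral varifolds $W_j$ in $(\XX,\hat g_{\eps_j})$, with compact connected supports and $\mass(W_j)<v$.

\emph{Step 1: the limit is a fiber.} The metrics $\hat g_\eps$ have uniformly bounded geometry, so the $W_j$ have bounded diameter. After applying deck transformations and passing to a subsequence, we may assume that the support of $W_j$ meets the fiber over a point $x_j\in V$, with $x_j\to x_\infty$.

Trivialize the bundle near $x_\infty$, and use the orthonormal base coordinates $y=(x-x_j)/\eps_j$. Then $\hat g_{\eps_j}$ converges smoothly on compact sets to the product metric on $F\times\R^b$, where $F$ is the fiber over $x_\infty$. In these coordinates the Christoffel symbols with a base upper index are $O(\eps_j)$. That is,
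\begin{equation}\label{hess}
|\nabla^2y_i|\le C\eps_j.
\end{equation}

A subsequence of the $W_j$ converges to a nonzero stationary integral varifold $W$ in the product, with compact support and mass at most $v$. Testing stationarity with the field $\sum y_i\,\partial/\partial y_i$ shows that almost all tangent planes of $W$ are vertical.

It follows that $\chi(y)W$ is stationary for every smooth $\chi\ge0$, and so is its projection to $F$. By the constancy theorem, this projection is a constant multiple of $F$. For $\chi=1$ the constant is a positive integer, and the mass bound forces it to be $1$. So $W$ has exactly one sheet over almost every point of $F$. Letting $\chi$ vary shows that the height $y$ of this sheet is constant. Thus $W$ is a fiber, with multiplicity one.

\emph{Step 2: for large $j$, the varifold $W_j$ is itself a fiber.} By Allard's theorem, $W_j$ is a smooth minimal graph over $F$ for large $j$, and these graphs converge in $C^1$. In particular, they satisfy a uniform Poincar\'e inequality.

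Let $P$ and $P_0$ be the orthogonal projections to the tangent space of $W_j$ and to the vertical space. Put $E=\sum_i|P\nabla y_i|^2$. Since the $\nabla y_i$ form an orthonormal horizontal frame, we have $|P-P_0|^2=2E$.

The fibers remain minimal for $\hat g_\eps$, and $y_i$ is constant on them, so $\trace(P_0\nabla^2y_i)=0$. Since $W_j$ is also minimal, \eqref{hess} gives
\[
|\Delta_{W_j}y_i|=\bigl|\trace\bigl((P-P_0)\nabla^2y_i\bigr)\bigr|\le C\eps_j\sqrt E.
\]
Let $\bar y_i$ be the mean of $y_i$ on $W_j$. Integration by parts, the Cauchy--Schwarz inequality and the Poincar\'e inequality yield
\[
\int_{W_j}E=-\sum_i\int_{W_j}(y_i-\bar y_i)\,\Delta_{W_j}y_i\le C'\eps_j\int_{W_j}E.
\]
For large $j$ this forces $E=0$. Then $W_j$ is a fiber and has mass $v$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{fibers}}\label{slast}

Suppose that $g$ attains equality in \eqref{ik}, and normalize it to unit volume. By \eqref{holder}, it attains equality in the conformal inequality of \cite[Theorem~3.6]{BCIK}. According to \cite[Theorem~3.8]{BCIK}, the Abel-Jacobi map defined by the harmonic 1-forms is then a submersion. A submersion between closed manifolds is a smooth fiber bundle.

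Conversely, let $f\colon X\to\T^b$ be a smooth fiber bundle homotopic to $\AJ_X$. Its fibers are connected. Choose a smooth family of metrics of unit volume on the fibers, and choose any horizontal distribution.

We correct the distribution by Moser's method \cite{Mo}. Let $Y$ be a vector field on $\T^b$, with horizontal lift $\tilde Y$. The flow of $\tilde Y$ changes the volume form of the fibers at a logarithmic rate $q_Y$. Since the fibers have constant volume, $q_Y$ has mean zero on each fiber. Solve $\Delta\varphi_Y=q_Y$ fiberwise, and replace $\tilde Y$ by $\tilde Y-\nabla\varphi_Y$. The correction is linear in $Y$, and the new horizontal lifts preserve the volume forms of the fibers.

Let $g_T$ be the critical flat metric of Section~\ref{sbest}. Lift it to the new horizontal distribution, declared orthogonal to the fibers. This makes $f$ a Riemannian submersion with minimal fibers of unit volume. For small $\eps$, Proposition~\ref{shrink} gives $\deg(\AJ_X,g^\eps)=\eps^k$. Moreover,
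\[
\stsys_1(g^\eps)\ge1,\qquad\vol_n(g^\eps)=\eps^k\gamma_b^{-b/2}.
\]
Hence $\rho(X,g^\eps)\ge\gamma_b^{b/2}$, and equality holds in \eqref{ik}.\qed

\end{document}
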